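\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks

\begin{document}

\title{\bfseries Large components throughout the subcritical phase\\ of scale-free percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scale-free percolation is a spatial counterpart of the Norros-Reittu model. The points of a Poisson process in $\R^d$ carry i.i.d.\ heavy-tailed weights, and the probability of an edge increases with the product of the weights and decays polynomially with the distance. We assume that the tail exponent of the degrees exceeds two, which, apart from the boundary case, is necessary for a subcritical phase to exist. For all dimensions and all integrable rates of decay we prove that the phase transition is sharp, in the sense that the expected component size is finite at every subcritical intensity. We then show for the entire subcritical phase that the rescaled component sizes in a growing box converge to a Poisson process. In particular, the largest component has a Fr\'echet limit. We also obtain the exact tail asymptotics of the component of a typical vertex.
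\end{abstract}

\section{Introduction and main results}

Many complex networks combine a power-law degree distribution with strong clustering. Rank-1 random graphs such as the Norros-Reittu model reproduce the first feature but not the second, since they are locally tree-like. This also makes their subcritical phase accessible. Janson \cite{Janson} showed that their largest component has the order of the largest degree. Lienau and Schulte \cite{LS} proved that the rescaled component sizes of the Norros-Reittu model converge to a Poisson process whenever the model is subcritical. Clustering appears once the vertices are placed in space and short edges are preferred. This leads to scale-free percolation, introduced on the lattice in \cite{DHH} and in the continuum in \cite{DW}, and to the closely related geometric inhomogeneous random graphs \cite{BKL}. Here the critical point is not explicit, and comparison with a branching process covers only a part of the subcritical phase.

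In this paper we describe the large components of continuum scale-free percolation at all subcritical intensities. The main step is to prove that the phase transition is sharp. We first introduce the model and state the results. Section \ref{sec:2} contains the proofs.

Let $d\in\N$, $\alpha>1$ and $\lambda>0$, and let $W$ be a random variable with law $\mu$. The vertices of the graph $G_\lambda$ form a Poisson process on $\R^d\times[1,\infty)$ with intensity measure $\lambda\nu$, where $\nu=\vol\otimes\mu$ and $\vol$ is the Lebesgue measure. A vertex $x$ consists of a location and a weight $w_x$, and $|x-y|$ denotes the distance of the locations of $x$ and $y$. Given the vertices, any two of them are joined independently with probability
\[
\varphi(x,y)=1-\exp\Big(-\Big(\frac{w_xw_y}{|x-y|^d}\Big)^{\alpha}\Big).
\]
This is the model of \cite{DW}, whose weights are our $w_x^\alpha$, whose decay exponent is our $d\alpha$, and whose edge parameter can be removed by rescaling space. Our standing assumption is
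\[
\mathrm{(W)}\qquad W\ge 1,\text{ and } t\mapsto\p(W>t)\text{ is regularly varying with index }-\beta\text{ for some }\beta>2.
\]
Integrating $\varphi(x,y)$ over the location of $y$ gives $c_0w_xw_y$, where $c_0=v_d\Gamma(1-1/\alpha)$ and $v_d$ is the volume of the unit ball. As in the Norros-Reittu model, the degrees are therefore mixed Poisson with tail exponent $\beta$.

Let $\lambda_c$ be the infimum of all $\lambda$ for which $G_\lambda$ has an infinite component with positive probability. For Pareto weights it is shown in \cite{DW} that $\lambda_c=0$ if $\beta<2$ and $\lambda_c>0$ if $\beta>2$. In the latter case $\lambda_c$ is finite unless $d=1$ and $\alpha>2$. Up to the case $\beta=2$, the restriction on $\beta$ in (W) thus only asks for a subcritical phase to exist.

For models without weights, the expected component size is finite below the critical point by the theorems of Menshikov \cite{Men}, Aizenman and Barsky \cite{AB} and, in the continuum, Meester \cite{Mee}. In the unweighted random connection model the largest subcritical component in a box has logarithmic size \cite{KP}. For marked models, sharpness was proved by Caicedo and Dickson \cite{CD} and by Chebunin and Last \cite{CL} under conditions which bound the expected degree uniformly in the mark, and weakening them is posed as a problem in \cite{CL}. Caicedo and Kolesnikov \cite{CK} allow unbounded expected degrees, but need exponential moments and a finite range for each pair of weights. For the Boolean model, sharpness in terms of crossing probabilities was shown under a high moment assumption in \cite{DRT} and for all but countably many power laws in \cite{DT}. None of these results applies to scale-free percolation.

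Subcritical component sizes of spatial scale-free graphs have been studied by path counting in the soft Boolean model \cite{JLO}, and on the logarithmic scale for random hyperbolic graphs \cite{DM}. Large components of scale-free random connection models are also the subject of work of Lienau and Schulte presented in \cite{Sch}. To our knowledge that work needs a smallness condition on the parameters. We claim no novelty for the form of the limit in Theorem \ref{thm:pp} at small intensities.

We add to $G_\lambda$ a typical vertex $\hat o=(0,W)$, with independent weight and edges, and write $\cC(\hat o)$ for its component. For a set $A$ of vertices let $|A|$ be its cardinality and $|A|_p=\sum_{x\in A}w_x^p$. By $\lambda_c(K)$ we denote the critical intensity of the subgraph induced by the vertices of weight at most $K$.

\begin{theorem}\label{thm:sharp}
Assume $\mathrm{(W)}$. For all $d\in\N$, $\alpha>1$ and $\lambda<\lambda_c$,
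\[
\E|\cC(\hat o)|\le\E|\cC(\hat o)|_1<\infty .
\]
Moreover, $\lambda_c(K)\to\lambda_c$ as $K\to\infty$.
\end{theorem}

Since $|A|_\alpha^{1/\alpha}\le|A|_1$, the constant
\[
\xi=\lambda c_0\,\E\big[|\cC(\hat o)|_\alpha^{1/\alpha}\big]
\]
is positive and finite for every $\lambda<\lambda_c$. Let $G_{\lambda,[n]}$ be the subgraph of $G_\lambda$ induced by the vertices located in $[0,n^{1/d}]^d$, and put $q(t)=\inf\{w\colon\p(W>w)\le1/t\}$. We consider point processes on $(0,\infty]$ with the vague topology, see \cite{Res}.

\begin{theorem}\label{thm:pp}
Assume $\mathrm{(W)}$. For all $d\in\N$, $\alpha>1$ and $\lambda<\lambda_c$,
\[
\Xi_n=\sum_{\cC\text{ component of }G_{\lambda,[n]}}\delta_{|\cC|/(\xi q(\lambda n))}\overset{d}{\longrightarrow}\Pi_\beta\quad\text{as}\quad n\to\infty,
\]
where $\Pi_\beta$ is a Poisson process with $\E\,\Pi_\beta((a,\infty])=a^{-\beta}$ for $a>0$.
\end{theorem}

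Evaluating the probability that $(a,\infty]$ contains no point gives the limit law of the largest component.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:pp}, a largest component $\cC_{\max}$ of $G_{\lambda,[n]}$ satisfies
\[
\lim_{n\to\infty}\p\big(|\cC_{\max}|\le a\,\xi\,q(\lambda n)\big)=\exp(-a^{-\beta}),\qquad a>0.
\]
\end{corollary}

The same constant governs the component of a typical vertex.

\begin{theorem}\label{thm:tail}
Under the assumptions of Theorem \ref{thm:pp},
\[
\p(|\cC(\hat o)|>k)\sim\frac{\beta}{\beta-1}\,\xi^\beta\,k\,\p(W>k)\quad\text{as}\quad k\to\infty.
\]
\end{theorem}

The form of $\xi$ reflects the geometry. A vertex of large weight $w$ sees a finite component $\cC$ as a single vertex of weight $|\cC|_\alpha^{1/\alpha}$, and so its own component has about $\xi w$ vertices. In the Norros-Reittu model the weights of a component add up instead.

Given Theorem \ref{thm:sharp}, we obtain Theorem \ref{thm:pp} by comparing component sizes with the largest weights, following the strategy of \cite{BS,LS}. Theorem \ref{thm:sharp} is proved by contradiction. Suppose that the expected component size is infinite although all models with bounded weights are subcritical. A variant of the differential inequality of Duminil-Copin and Tassion \cite{DCT} then shows that a heavy vertex has a very large component with probability bounded away from zero. The central observation is that such a component, in turn, is as useful as a much heavier vertex. Its proof averages over rotations and dilations, in the spirit of Marstrand's projection theorem. Iterating, we find that light vertices are connected with a probability that decays more slowly than any power of their distance. Heavy vertices are polynomially rare on the scale of their own range, so we can replace them, scale by scale, by a small increase of the intensity. This last step is related to the arguments of \cite{AG,DGRS}, and our use of sprinkling goes back to \cite{GM}. Since the proof needs rotations and dilations, it does not cover the lattice model.

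\section{Proofs}\label{sec:2}

\subsection{Proof of Theorem \ref{thm:sharp}}

We write $B(z,r)$ for a closed ball and $B_r=B(0,r)$. A vertex is said to lie in a subset of $\R^d$ if its location does, and maps of $\R^d$ act on locations only. Let $G_\lambda(\Lambda)$ be the subgraph induced by the vertices in $\Lambda\subseteq\R^d\times[1,\infty)$. For $K\le\infty$ we abbreviate $G_{\lambda,K}=G_\lambda(\R^d\times[1,K])$ and use $\p_{\lambda,K}$ and $\E_{\lambda,K}$ accordingly. Points may be added to these graphs with independent edges, and $o=(0,1)$ always denotes an added point. For a set $A$ of added points, $\cC(A)$ is the set of vertices connected to $A$, including $A$. Connection by a path is denoted by $\lra$. The probability that a new point $z$ is adjacent to a set $A$ is
\[
f_A(z)=1-\prod_{a\in A}(1-\varphi(a,z)).
\]

Besides the Mecke formula \cite{LP} and monotonicity in weights and intensity, we use four standard facts. For the first three see \cite{HHLM,DH}. They also hold for other intensity measures and connection functions.
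\begin{enumerate}
\item[(H)] Events that are preserved by adding vertices and edges are positively correlated.
\item[(BK)] The probability that given distinct pairs of added points are joined by paths whose inner vertices are distinct Poisson points is at most the product of the individual connection probabilities.
\item[(M)] Given $\cC(A)$, the remaining vertices form a Poisson process whose intensity is the original one multiplied by $1-f_{\cC(A)}$, and the edges between them have the usual law. This is seen by revealing $\cC(A)$ generation by generation.
\item[(S)] If $g$ is a similarity with ratio $a\le1$, then $gG_\lambda(\Lambda)$ can be coupled as a subgraph of $G_{\lambda a^{-d}}(g\Lambda)$. Indeed, $g$ multiplies the intensity by $a^{-d}$ and shortens all distances.
\end{enumerate}
Constants $c,C>0$ may change from line to line. They may depend on the model, on intensities and on fixed small parameters, but not on the scales or on sets of vertices. By Karamata's theorem and Potter's bounds \cite{BGT}, as $K\to\infty$,
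\begin{equation}\label{eq:rv}
\begin{gathered}
\E[W^2;W>K]=K^{2-\beta+o(1)},\qquad \E[W^p;W\le K]\le K^{(p-\beta)_++o(1)},\\
\mu([w/2,K])\ge K^{-o(1)}w^{-\beta}\quad\text{uniformly in }1\le w\le K.
\end{gathered}
\end{equation}

For $w>0$ we define
\[
\cp_w(A)=\int_{\R^d}f_A((z,w))\,dz,\qquad
\kappa_{\lambda,K}(A,w)=\E_{\lambda,K}\cp_w(\cC(A))=\int_{\R^d}\p_{\lambda,K}(A\lra(z,w))\,dz .
\]
We omit indices that are clear from the context and write $\kappa(v,w)=\kappa(\{(0,v)\},w)$, which is symmetric in $v$ and $w$. By translation invariance, for finite $A$,
\begin{equation}\label{eq:dual}
\kappa(A,w)=\E\int_{\R^d}\Big(1-\prod_{a\in A}\big(1-f_D(a+z)\big)\Big)dz,\qquad D=\cC((0,w)).
\end{equation}
Let $(T_y)$ be i.i.d.\ with $\p(T_y\le t)=\exp(-t^{-\alpha})$. Since $\varphi(x,y)=\p(|x-y|^d\le w_xw_yT_y)$, we have
\begin{equation}\label{eq:balls}
\cp_w(A)=\E\vol\bigcup_{y\in A}B\big(y,(ww_yT_y)^{1/d}\big).
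\end{equation}

\begin{lemma}\label{lem:cap}
For $L\ge1$ we have $\cp_{Lw}(A)\le3^dL\cp_w(A)$. In particular, $\kappa(Lv,w)\le3^dL\kappa(v,w)$. Moreover, $\kappa(A,w)\ge\kappa(|A|_\alpha^{1/\alpha},w)$ for finite $A$.
\end{lemma}
\begin{proof}
For the first claim we may assume that $A$ is finite. By Vitali's covering lemma, some disjoint balls in the representation \eqref{eq:balls} of $\cp_{Lw}(A)$ have at least $3^{-d}$ times the volume of the union. Shrinking them by the factor $L^{-1/d}$ yields the claim, and the second claim follows by symmetry. With $F(z)=\sum_{y\in D}w_y^\alpha|z-y|^{-d\alpha}$, concavity bounds the integrand in \eqref{eq:dual} by
\[
1-\exp\Big(-\sum_{a\in A}w_a^\alpha F(a+z)\Big)\ge\sum_{a\in A}\frac{w_a^\alpha}{|A|_\alpha}\Big(1-\exp\big(-|A|_\alpha F(a+z)\big)\Big).
\]
Integrating over $z$ gives the last claim.
\end{proof}

For $m\in\N\cup\{\infty\}$ define $\kappa^{(m)}$ like $\kappa$, but admit only paths with at most $m$ edges. For finite $m$, counting paths and using $\E[W^2]<\infty$ gives $\kappa^{(m)}(v,w)\le C_mvw$. The next lemma is an inequality of Simon-Lieb type.

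\begin{lemma}\label{lem:SL}
Write the vertex set of $G_{\lambda,K}$ as the union of independent Poisson processes with intensity measures $\nu_1$ and $\nu_2$. Let $D$ be the set of vertices connected to $A$ when only the first process is used. Then
\[
\kappa^{(m)}(A,w)\le\E\cp_w(D)+\int\E[f_D(y)]\,\kappa^{(m)}(w_y,w)\,\nu_2(dy).
\]
\end{lemma}
\begin{proof}
Consider a path with at most $m$ edges from $A$ to a point $(z,w)$ that is not adjacent to $D$. The vertex $y$ following its last visit to $D$ belongs to the second process, and the rest of the path avoids $D$. Given $D$, by (M) the vertices outside $D$ are dominated by those of $G_{\lambda,K}$, and the edges from the second process to $D$ are independent of all edges outside $D$. Now apply the Mecke formula to $y$ and integrate over $z$.
\end{proof}

The following lemma turns expectations into probabilities.

\begin{lemma}\label{lem:DCT}
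Let $0<a<b$, $K<\infty$, $m\le\infty$ and $0<n\le\kappa^{(m)}_{a,K}(K,w)\le\kappa^{(m)}_{b,K}(K,w)<\infty$. For every finite set $A$,
\[
\E_{b,K}\big[1-e^{-\cp_w(\cC(A))/n}\big]\ge\frac1{b^2}\int_a^b\lambda\gamma_A(\lambda)\,d\lambda,\quad\text{where}\quad\gamma_A(\lambda)=\min\bigg\{1,\frac{\kappa^{(m)}_{\lambda,K}(A,w)}{\kappa^{(m)}_{\lambda,K}(K,w)}\bigg\}.
\]
\end{lemma}
\begin{proof}
Add to $G_{\lambda,K}$ an independent Poisson process $Z$ of points of weight $w$ with spatial intensity $1/n$. Then $M(\lambda)=\p(A\lra Z)$ equals $\E_{\lambda,K}[1-e^{-\cp_w(\cC(A))/n}]$, where $\cC(A)$ is formed without $Z$. Let $H=\cC(Z)$, formed without $A$, and let $\mathcal N$ be the event that $A$ is not adjacent to $H$. Thus $\p(\mathcal N)=1-M(\lambda)$. Let $D$ be the set of vertices connected to $A$ outside $H$. Given $H$, the set $D$ is independent of $\mathcal N$, and $D=\cC(A)$ on $\mathcal N$.

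By (M), given $H$, the set $D$ has the law described in Lemma \ref{lem:SL} for $\nu_1=\lambda(1-f_H)\nu$ and $\nu_2=\lambda f_H\nu$, restricted to weights at most $K$. We multiply the inequality of that lemma by $\p(\mathcal N\mid H)$ and take expectations. This gives
\[
(1-M)\,\kappa^{(m)}(A,w)\le\E[\cp_w(\cC(A));\mathcal N]+\lambda\kappa^{(m)}(K,w)\,I,\qquad I=\E\Big[\one_{\mathcal N}\int_{w_y\le K} f_D(y)f_H(y)\,\nu(dy)\Big].
\]
Since $xe^{-x}\le1-e^{-x}$, the first term on the right is at most $nM$. On $\mathcal N$, a new vertex adjacent to both $D$ and $H$ connects $A$ to $Z$. By Fatou's lemma, $I\le M'(\lambda)$ wherever the increasing function $M$ is differentiable. Dividing by $\kappa^{(m)}(K,w)\ge n$, we obtain $\gamma_A\le2M+\lambda M'$. Hence $(\lambda^2M)'\ge\lambda\gamma_A$ almost everywhere on $[a,b]$, and we integrate.
\end{proof}

If the lower bound in Lemma \ref{lem:DCT} is at least $2c$, then $\p_{b,K}(\cp_w(\cC(A))\ge cn)\ge c$. We will mostly use the lemma in this form.

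Put $\lambda_*=\lim_{K\to\infty}\lambda_c(K)\ge\lambda_c$. Suppose that $\kappa_{a,K}(1,1)=\infty$ for some $K<\infty$. Lemma \ref{lem:DCT} with $A=\{(0,K)\}$, $w=K$ and large finite $m$ then applies for every $n$. It shows that $\cC(A)$ is infinite with positive probability in $G_{b,K}$ for all $b>a$, so that $a\ge\lambda_c(K)$. Together with Lemma \ref{lem:cap}, this proves
\begin{equation}\label{eq:bounded}
\kappa_{\lambda,K}(v,w)<\infty\quad\text{for all }\lambda<\lambda_*\text{ and }K,v,w<\infty.
\end{equation}
Our aim is to extend \eqref{eq:bounded} to $K=\infty$. For the rest of this subsection we assume, seeking a contradiction, that
\begin{equation}\label{eq:assume}
\kappa_{\lambda_0,\infty}(1,1)=\infty\quad\text{for some }\lambda_0<\lambda_*.
\end{equation}
From now on all intensities lie in $[\lambda_0,\lambda_*)$.

\begin{lemma}\label{lem:crit}
Under \eqref{eq:assume} we have $\kappa_{\lambda_0,K}(K,K)\ge K^{\beta-o(1)}$ as $K\to\infty$.
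\end{lemma}
\begin{proof}
Write $k=9^d\kappa_{\lambda_0,K}(K,K)/K^2$, so that $\kappa_{\lambda_0,K}(v,w)\le kvw$ for $v,w\ge K$ by Lemma \ref{lem:cap}. For finite $m$ let $s_m=\sup_{v\ge K}\kappa^{(m)}_{\lambda_0,\infty}(v,K)/v<\infty$. We apply Lemma \ref{lem:SL} to $G_{\lambda_0,\infty}$, the first process consisting of the vertices of weight at most $K$, and get
\[
s_m\le kK+\lambda_0k\,\E[W^2;W>K]\,s_m .
\]
By \eqref{eq:assume}, $s_m\to\infty$. Hence $\lambda_0k\,\E[W^2;W>K]\ge1$, and \eqref{eq:rv} finishes the proof.
\end{proof}

By \emph{sprinkling} we mean adding an independent Poisson process of vertices with intensity measure $\eps\nu$, restricted to the weights under consideration. By \eqref{eq:rv} and Lemma \ref{lem:cap}, for $1\le w\le K$ the sprinkled neighbours of a given set $A$ with weights in $[w/2,K]$ form a Poisson process with total mean at least
\begin{equation}\label{eq:new}
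K^{-o(1)}w^{-\beta}\cp_w(A).
\end{equation}
Sprinkling also allows us to restart from a component that has already been revealed.

\begin{lemma}\label{lem:restart}
Let $\Lambda\subseteq\Lambda'\subseteq\R^d\times[1,K]$ with $K<\infty$, and let $p=\eps/\lambda\le1$. Let $X$ be either the cardinality or $\cp_w$. For $n>0$ put $\Psi(A)=\p(X(\cC(A))\ge n\text{ in }G_\lambda(\Lambda'))$. If $A$ is the component of $o$ in $G_\lambda(\Lambda)$, then
\[
\p\big(X(\cC(o))\ge pn/2\text{ in }G_{\lambda+\eps}(\Lambda')\big)\ge\frac p2\,\E\Psi(A).
\]
\end{lemma}
\begin{proof}
Condition on $A$. By (M), among the other vertices of $G_{\lambda+\eps}(\Lambda')$, those adjacent to $A$ and those not adjacent to $A$ form independent Poisson processes. Their intensities on $\Lambda'$ are at least $\eps f_A\nu$ and $\lambda(1-f_A)\nu$. So this graph contains an independent copy of $G_\lambda(\Lambda')$, with $A$ added, in which each neighbour of $A$ has been kept independently with probability $p$.

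A shortest path from $A$ to another vertex contains only one neighbour of $A$. Given the copy, each vertex of $\cC(A)$ therefore stays connected to $A$ with probability at least $p$. Let $X_1$ and $X_2$ be the values of $X(\cC(A))$ before and after the thinning. They are finite by \eqref{eq:bounded}. We have $X_2\le X_1$, and the conditional mean of $X_2$ is at least $pX_1$, where for $\cp_w$ we use \eqref{eq:balls}. Hence $X_2\ge pX_1/2$ with conditional probability at least $p/2$.
\end{proof}

In the proofs of Lemmas \ref{lem:arm} and \ref{lem:two} we use sprinkling, Lemma \ref{lem:restart} and (S) a number of times that does not grow with $K$. The total increase of the intensity can thus be made as small as we wish, which only affects the constants.

Lemma \ref{lem:cap} shows that $L^\alpha$ vertices of weight $K/L$ are as useful as one vertex of weight $K$. We need to know that, apart from long edges, $L$ of them suffice if they are far apart. Fix $\eps\in(0,1/2)$. Let $g$ be a uniformly distributed orthogonal map followed by an independent dilation whose ratio is uniform on $[1-\eps,1]$. For $v\ne0$ the vector $gv$ lies in $B_{|v|}$ and has a density bounded by $C|v|^{-d}$.

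\begin{lemma}\label{lem:mink}
Let $L\ge1$, and let $A$ consist of $\lceil L\rceil$ points with weights at least $K/L$ and mutual distances at least $K^{2/d}$. Then, in $G_{\lambda,K}$,
\[
\E_g\min\{\kappa(gA,K),\kappa(K,K)\}\ge c\,\Big(\kappa(K,K)-CK^{2-\alpha}\,\E|\cC((0,K))|_\alpha\Big).
\]
\end{lemma}
\begin{proof}
Let $D=\cC((0,K))$ and consider the balls $B(y,(Kw_yT_y)^{1/d})$, $y\in D$. Their union has expected volume $\kappa(K,K)$. Since $\E[T_y;T_y>t]\le Ct^{1-\alpha}$, the balls of radius larger than $K^{2/d}$ have expected total volume at most $CK^{2-\alpha}\E|D|_\alpha$. Among the other balls, Vitali's lemma provides disjoint ones whose total volume $V$ satisfies
\[
3^{-d}\big(\kappa(K,K)-CK^{2-\alpha}\E|D|_\alpha\big)\le\E V\le\kappa(K,K).
\]
Shrink these balls by the factor $L^{-1/d}$ and call their union $U$. Then $\vol U=V/L$. By disjointness, $\vol(U\cap B(z,r))\le v_d(3r)^d/L$ for all $z$ and all $r\ge K^{2/d}$. For distinct $a,a'\in A$ it follows that $\p_g(z+g(a'-a)\in U)\le C/L$.

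Let $Y(z)$ be the number of $a\in A$ with $ga+z\in U$. Then
\[
V\le\int Y(z)\,dz\le2V\qquad\text{and}\qquad\E_g\int Y(z)^2\,dz\le CV .
\]
So $\vol\{Y>0\}\le2V$, and the Cauchy-Schwarz inequality gives $\E_g\vol\{Y>0\}\ge cV$. Denote by $k(g)$ the mean of $\vol\{Y>0\}$ over $D$ and $(T_y)$. We have shown $k(g)\le2\kappa(K,K)$ and $\E_gk(g)\ge c\,\E V$.

It remains to check that $k(g)\le\kappa(gA,K)$. If $Y(z)>0$, then $|ga+z-y|^d\le w_aw_yT_y$ for some $a\in A$ and $y\in D$. Given $D$, this has probability
\[
1-\prod_{y\in D}\Big(1-\max_{a\in A}\varphi(ga+z,y)\Big)\le1-\prod_{a\in A}\big(1-f_D(ga+z)\big),
\]
and \eqref{eq:dual} applies.
\end{proof}

Let $\sigma=(\beta-2)/(4\alpha)$. Since $2(1+\sigma)<\beta$, we can fix $\theta>0$ with $2+3\theta<\beta/(1+\sigma)$.

\begin{lemma}\label{lem:arm}
Assume \eqref{eq:assume}, and let $\lambda>\lambda_0$ and $R^d=K^{2+3\theta}$. Then $\p_{\lambda,K}(\cC(o)\not\subseteq B_R)\ge K^{-o(1)}$.
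\end{lemma}
\begin{proof}
Let $t\in(0,\sigma)$ be so small that $s=2t/(\beta-2)$ satisfies $2(1+t)<\beta(1-s)$. Call a set $A$ \emph{$K$-wide} if $\cp_K(A)\ge K^{\beta-t/2}$, and put $\psi(\lambda,K)=\p_{\lambda,K}(\cC(o)\text{ is $K$-wide})$.

If $|A|_\alpha\ge(K/2)^\alpha$, then $\gamma_A\ge3^{-d}/2$ for every $w$ by Lemma \ref{lem:cap}. Here and below we take $m=\infty$ in Lemma \ref{lem:DCT}, which is allowed by \eqref{eq:bounded}. That lemma with $w=K$, together with Lemmas \ref{lem:crit} and \ref{lem:restart}, yields for $\lambda_0<\lambda<\lambda'$ and large $K$
\begin{equation}\label{eq:strong}
\psi(\lambda',K)\ge c\,\p_{\lambda,K}\big(|\cC(o)|_\alpha\ge(K/2)^\alpha\big).
\end{equation}
We claim that for $\lambda_0<\lambda<\lambda'$ and every large $K$,
\begin{equation}\label{eq:step}
\psi(\lambda',K^{1+\sigma})\ge K^{-(\beta+1)t}\psi(\lambda,K)\qquad\text{or}\qquad\psi(\lambda',K^{1+t})\ge c\,\psi(\lambda,K).
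\end{equation}
Fix $\lambda_1\in(\lambda_0,\lambda)$ and write $K_1=K^{1+t}$. We distinguish two cases.

\emph{Case 1: there is $w\in[1,K_1]$ with $\kappa_{\lambda_1,K_1}(K_1,w)\ge n:=w^{\beta-\alpha}K_1^{\alpha+(\beta-2)/2}$.}
By \eqref{eq:new}, a $K$-wide component gains a sprinkled neighbour with weight in $[K_1/2,K_1]$ with probability at least $K^{-(\beta+1/2)t-o(1)}$. We then apply Lemma \ref{lem:DCT} on $[\lambda_1,\lambda]$, with $K_1$ and the above $w$ and $n$, followed by Lemma \ref{lem:restart}. At the cost of a constant factor in the probability, the component now satisfies $\cp_w(\cC(o))\ge cn$.

We sprinkle again. By \eqref{eq:new}, the number of new neighbours with weights in $[w/2,K_1]$ is Poisson with mean at least $w^{-\alpha}K_1^{\alpha+(\beta-2)/2-o(1)}$, which tends to infinity. With conditional probability tending to one, we obtain
\[
|\cC(o)|_\alpha\ge K_1^{\alpha+(\beta-2)/2-o(1)}\ge K^{\alpha(1+\sigma)}.
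\]
Now \eqref{eq:strong}, with $K^{1+\sigma}$ in place of $K$, gives the first alternative in \eqref{eq:step}.

\emph{Case 2: there is no such $w$.}
For all intensities in $[\lambda_0,\lambda_1]$, the Mecke formula and \eqref{eq:rv} give in the graph with weights at most $K_1$
\[
\E|\cC((0,K_1))|_\alpha\le K_1^\alpha+\lambda_1\int_{[1,K_1]}w^\alpha\kappa(K_1,w)\,\mu(dw)\le K_1^{\alpha+(\beta-2)/2+o(1)}.
\]
By Lemma \ref{lem:crit}, the subtracted term in Lemma \ref{lem:mink}, with $K_1$ in place of $K$, is therefore $o(\kappa(K_1,K_1))$. Put $u=K^{1-s}$ and $L=2K_1/u=2K^{s+t}$. Let $A$ consist of $\lceil L\rceil$ points with weights at least $u/2$ and mutual distances at least $K_1^{2/d}$. For $w=K_1$ we get $\E_g\gamma_{gA}\ge c$ on $[\lambda_0,\lambda_1]$. Lemma \ref{lem:DCT} with $n=\kappa_{\lambda_0,K_1}(K_1,K_1)$, averaged over $g$, shows that
\begin{equation}\label{eq:Psi}
\E_g\Psi(gA)\ge c,\quad\text{where}\quad\Psi(A')=\p_{\lambda,K_1}\big(\cp_{K_1}(\cC(A'))\ge cn\big).
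\end{equation}

Next we find such a set $A$. By \eqref{eq:new} and Lemma \ref{lem:cap}, the sprinkled neighbours of a $K$-wide component with weights in $[u/2,u]$ have total mean at least
\[
u^{-\beta}K^{\beta-t/2-s-o(1)}=K^{s+3t/2-o(1)}.
\]
Tile $\R^d$ by cubes of volume $K_1^2$. Each cube receives on average at most $K_1^2u^{-\beta+o(1)}\le1$ of these neighbours. The number of occupied cubes is thus a sum of independent indicators with mean at least $K^{s+3t/2-o(1)}$. With probability tending to one it exceeds $3^d\lceil L\rceil$, and then we can choose $A$ in pairwise non-adjacent cubes.

The function $\Psi$ is increasing. So \eqref{eq:Psi} and (S), applied for each fixed $g$, give $\E\Psi(\cC(o))\ge c\,\psi(\lambda,K)$ at a slightly larger intensity. Since $n\ge K_1^{\beta-o(1)}$, Lemma \ref{lem:restart} yields the second alternative in \eqref{eq:step}.

We now iterate. The point $o$ has a neighbour with weight in $[K^t/2,K^t]$ with probability at least $K^{-\beta t}$. By \eqref{eq:strong}, $\psi(\lambda,K^t)\ge cK^{-\beta t}$ for every $\lambda>\lambda_0$. Starting from the level $K^t$, we apply \eqref{eq:step} until we reach a level $K'\in[K^{1/(1+\sigma)},K]$. The number of steps is bounded in terms of $t$. When the first alternative is used at level $k$, it costs a factor $k^{-(\beta+1)t}$ and multiplies the level by $k^\sigma$. All these steps together thus cost at most $K^{-(\beta+1)t/\sigma}$, and for every $\lambda>\lambda_0$ there is such a level $K'$ with
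\[
\psi(\lambda,K')\ge cK^{-\beta t-(\beta+1)t/\sigma}.
\]
For small $t$ we have $R^d=o(K'^{\,\beta-t/2})$ by the choice of $\theta$. Removing $B_R$ from the integral that defines $\cp_{K'/2}$ then changes the value for a $K'$-wide set by a negligible fraction. As in \eqref{eq:new}, such a set gains a sprinkled neighbour outside $B_R$ with weight in $[K'/2,K']$ with probability at least $K^{-t}$. Since $t$ can be arbitrarily small, the lemma follows.
\end{proof}

If $\alpha>2$, long edges are rare. Let $K^2\le\ell^d$ and $\ell\le R$, and add at most two points of weight one to $G_{\lambda,K}$. By the Mecke formula and \eqref{eq:rv}, the probability of an edge longer than $\ell$ with an endpoint in a given ball of radius $R$ is at most
\begin{equation}\label{eq:long}
CR^d\ell^{d(1-\alpha)}\,\E[W^\alpha;W\le K]^2\le(R/\ell)^d\,\ell^{-d(\min\{\alpha,\beta\}-2)+o(1)}.
\end{equation}
The next lemma, valid for all $\alpha>1$, upgrades Lemma \ref{lem:arm} to connections between prescribed points.

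\begin{lemma}\label{lem:two}
Assume \eqref{eq:assume}, and let $\lambda>\lambda_0$ and $\eta>0$. For all large $r$, any two points added in $B_r$ are connected in $G_\lambda(B_{r^{1+\eta}}\times[1,r^{d/(2+2\theta)}])$ with probability at least $r^{-\eta}$.
\end{lemma}
\begin{proof}
Let $R^d=K^{2+3\theta}$. Throughout this proof all weights are at most $K$. For a small $\delta>0$ put
\[
\ell=R^{1-\delta},\qquad\rho=R^{1-2\delta},\qquad N=\lceil R^{\delta(\alpha-1)/(4\alpha)}\rceil .
\]
Call a set \emph{spread} if it contains $N$ points with mutual distances at least $\rho$.

\emph{Step 1: at every intensity above $\lambda_0$, the component of $o$ within $B_{2R}$ is spread with probability at least $R^{-o(1)}$.}
Let $A$ be the component of $o$ within $B_R$ when only edges of length at most $\ell$ are used. If $A\not\subseteq B_{R-\ell}$, then $A$ contains at least $R^\delta/3$ points with mutual distances at least $\ell$, so it is spread. Otherwise the event in Lemma \ref{lem:arm} requires an edge longer than $\ell$ from $A$ to a vertex outside $A$. For $\alpha>2$ and small $\delta$, this has polynomially small probability by \eqref{eq:long}, and we are done.

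For $\alpha\le2$ we have $\E[W^\alpha]<\infty$. By (M), such an edge has conditional probability at most $C|A|_\alpha\ell^{d(1-\alpha)}$ given $A$. Hence, with probability at least $R^{-o(1)}$, the set $A$ is spread or satisfies $|A|_\alpha\ge\ell^{d(\alpha-1)}R^{-o(1)}$. If it is not spread, it is covered by fewer than $N$ balls of radius $\rho$ centred in $A$, and the part $A'$ in one of them has $|A'|_\alpha\ge|A|_\alpha/N$. Place $N$ balls of radius $\rho$ on a ray from the centre of that ball, with centres at distances $3\rho,6\rho,\dots,3N\rho$. They lie in $B_{2R}$. In each of them, the number of sprinkled neighbours of $A'$ is Poisson with mean at least
\[
c\rho^d\min\big\{1,|A'|_\alpha(5N\rho)^{-d\alpha}\big\}\ge c\min\big\{\rho^d,(\ell/\rho)^{d(\alpha-1)}N^{-1-d\alpha}R^{-o(1)}\big\},
\]
which is at least a positive power of $R$. With probability tending to one all $N$ balls receive a neighbour, and then the component is spread.

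\emph{Step 2: one distant pair is well connected.}
Fix $m\in\N$, depending on $\delta$ but not on $R$, with $N^{(m-1)/2}\ge R^{d+1}$. Fix also intensities $\lambda_0<\lambda_1<\dots<\lambda_m<\lambda$. We show that for large $R$ some two points of weight one in $B_{2R}$, at distance at least $\rho$, are connected within $B_{2mR}$ at intensity $\lambda_m$ with probability larger than $N^{-3}$.

Suppose that this fails along a sequence of $R$. Let $p_j$ be the probability that, at intensity $\lambda_j$, the component of $o$ within $B_{2jR}$ has at least $N^{(j-1)/2}$ vertices. Then $p_1=1$. Assume that $p_j\ge R^{-o(1)}$ for some $j<m$, and let $A\subseteq B_{2R}$ be spread. Choose $N$ points of $A$ with mutual distances at least $\rho$ and lower their weights to one. For each of them consider the component that it has, when added on its own, within $B_{2(j+1)R}$ at intensity $\lambda_j$.

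Each of these components has at least $N^{(j-1)/2}$ vertices with probability at least $p_j$. Therefore, with probability at least $p_j/2$, at least $Np_j/2$ of them are that large. By our supposition they are pairwise disjoint outside an event of probability $1/N$. Consequently,
\[
\p\big(|\cC(A)|\ge N^{(j+1)/2}p_j/2\big)\ge p_j/4 .
\]
Step 1 and Lemma \ref{lem:restart} now give $p_{j+1}\ge R^{-o(1)}$. By induction, $p_m\ge R^{-o(1)}$. But $B_{2mR}$ contains $O(R^d)$ vertices on average, so $p_m\le C/R$, a contradiction.

\emph{Step 3: all nearby pairs are well connected.}
Let $r_0\in[\rho,4R]$ be the distance of the pair from Step 2, and let $\eps>0$ be small. By (S), at a slightly larger intensity, any two points with distance in $[(1-\eps)r_0,r_0]$ are connected with probability at least $N^{-3}$. The connection uses only vertices within distance $(2m+2)R$ of the first point.

Put $r=\eps\rho/4$ and take $x,y$ in $B_r$. With probability at least $c$, sprinkling provides a vertex $z$ in a fixed unit ball whose centre has distance $(1-\eps/2)r_0$ from the origin. Both $|x-z|$ and $|y-z|$ lie in $[(1-\eps)r_0,r_0]$. By (H), $x$ and $y$ are connected within $B_{(2m+3)R}$ with probability at least $cN^{-6}$. For small $\delta$ and large $r$ we have $cN^{-6}\ge r^{-\eta}$, $(2m+3)R\le r^{1+\eta}$ and $K\le r^{d/(2+2\theta)}$.
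\end{proof}

We are ready to remove the heavy vertices.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Assume \eqref{eq:assume} and fix $\lambda_0<\lambda_1<\lambda_2<\lambda_*$. Put $K_j=2^j$ and $R_j^d=K_j^{2+\theta}$. Let $H_j(\lambda)$ be the graph $G_{\lambda,K_j}$ from which, if $\alpha>2$, all edges longer than $R_j$ are deleted. For an added point $y$ of weight one, let $\tau_j(\lambda)$ be the probability that $o\lra y$ in $H_j(\lambda)$. We show that there is $c_1>0$ such that, for all large $j$, all $y$ and all $\lambda\in[\lambda_1,\lambda_2]$,
\begin{equation}\label{eq:remove}
\tau_{j+1}(\lambda)\le\tau_j\big(\lambda+K_j^{-c_1/6}\big).
\end{equation}

Write $K=K_j$, $R=R_j$ and $R'=R_{j+1}$, and tile $\R^d$ by cubes of side length $R$. The \emph{defects} of a cube $Q$ are the vertices in $Q$ with weight in $(K,2K]$ and, if $\alpha>2$, the edges with length in $(R,R']$ and an endpoint in $Q$. Deleting all defects turns $H_{j+1}(\lambda)$ into $H_j(\lambda)$. Since paths are finite, by monotone convergence it suffices to consider the graph in which only the defects belonging to a finite collection of cubes are permitted.

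We remove the cubes from this collection one at a time. Let $r=\sqrt dR+2R'\le CR$, and let $\eta>0$ be small. When we remove the cube $Q$ with centre $x_Q$, we sprinkle with intensity $\eps\nu$ on
\[
\Lambda_Q=B(x_Q,r^{1+\eta})\times[1,K],\qquad\text{where }\eps=K^{-c_1/3}.
\]
For small $\eta$ every point belongs to at most $Cr^{d\eta}\le K^{c_1/6}$ of the sets $\Lambda_Q$. So \eqref{eq:remove} follows once we show that no single step decreases the probability of $o\lra y$.

Let $H^+$ be the graph before the step, $H^-$ the graph after removing $Q$ from the collection, and $H^s$ the graph $H^-$ with the sprinkled vertices. These are random connection models whose intensity is bounded above by a constant multiple of $\nu$ and is at least $\lambda_1\nu$ on weights up to $K$. Let $A_o$ and $A_y$ be the components of $o$ and $y$ in $H^-$. Call a set $A$ \emph{near} if it meets $B(x_Q,r)$, and define
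\[
\pi(A)=\begin{cases}1&\text{if $A$ is near},\\ 0&\text{if $A$ is not near and }\alpha>2,\\ \min\big\{1,K^\alpha\sum_{a\in A}w_a^\alpha|a-x_Q|^{-d\alpha}\big\}&\text{if $A$ is not near and }\alpha\le2.\end{cases}
\]
With $\Delta=\E[\pi(A_o)\pi(A_y);A_o\ne A_y]$ we prove
\begin{align}
\p(o\lra y\text{ in }H^+,\ A_o\ne A_y)&\le K^{-c_1}\Delta,\label{eq:loss}\\
\p(o\lra y\text{ in }H^s,\ A_o\ne A_y)&\ge c\,\eps^2r^{-4\eta}\Delta,\label{eq:gain}
\end{align}
where $c_1>0$ does not depend on $\eta$. For small $\eta$ and large $j$, the right-hand side of \eqref{eq:gain} is at least that of \eqref{eq:loss}, as required.

\emph{Proof of \eqref{eq:loss}.}
The number of defect vertices in $Q$ is Poisson with mean $h\le K^{2+\theta-\beta+o(1)}$, and $2+\theta<\beta$. First let $\alpha\le2$ and condition on $H^-$ with $A_o\ne A_y$. A defect vertex is adjacent to $A_o$ with probability at most $C\pi(A_o)$, and independently to $A_y$ with probability at most $C\pi(A_y)$. A connection in $H^+$ needs a defect vertex adjacent to $A_o$ and one, possibly the same, adjacent to $A_y$. This has probability at most $C(h+h^2)\pi(A_o)\pi(A_y)$.

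Now let $\alpha>2$, so that all edges have length at most $R'$. Let $Q^+$ be the set of locations within distance $R'$ of $Q$, and condition on the graph induced by the vertices outside $Q^+$. Let $\mathcal T$ be the event that each of $o$ and $y$ lies in $Q^+$ or is connected, in this outer graph, to a vertex within distance $R'$ of $Q^+$. Let $\mathcal D$ be the event that $Q$ has a defect in $H^+$. The event in \eqref{eq:loss} implies both $\mathcal T$ and $\mathcal D$.

The event $\mathcal D$ is increasing and independent of the outer graph, while $\{A_o\ne A_y\}$ is decreasing. By (H), applied conditionally, the probability in \eqref{eq:loss} is at most $\p(\mathcal D)\,\p(\mathcal T,A_o\ne A_y)$. On $\mathcal T$ both components are near. Finally, $\p(\mathcal D)\le K^{-c_1}$ for some $c_1>0$ by the bound on $h$ and \eqref{eq:long}.

\emph{Proof of \eqref{eq:gain}.}
Condition on $A_o\ne A_y$. As in the proof of Lemma \ref{lem:restart}, $H^s$ contains an independent copy of the graph with intensity $\lambda_1\nu$ on $\Lambda_Q$, with $A_o\cup A_y$ added, in which each neighbour of $A_o\cup A_y$ has been kept with probability $\eps/\lambda_1$. The copy uses the connection function of $H^-$ and has no edges between $A_o$ and $A_y$. A shortest path from $A_o$ to $A_y$ contains at most two neighbours of $A_o\cup A_y$. It therefore suffices to show that the copy connects these sets with probability at least $cr^{-4\eta}\pi(A_o)\pi(A_y)$.

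Split off a small part of the intensity $\lambda_1$, keeping more than $\lambda_0$. With probability at least $c$ this part provides a vertex $z$ within distance one of $x_Q$. By (H), it is enough to prove that the remaining part connects $z$ to a given set $A$ with probability at least $cr^{-2\eta}\pi(A)$. Note that $r^{d/(2+2\theta)}\le K$ for large $j$, so that Lemma \ref{lem:two} is available in $\Lambda_Q$.

If $A$ is near, we lower the weights of $z$ and of a vertex of $A$ in $B(x_Q,r)$ to one and apply Lemma \ref{lem:two}. For $\alpha>2$ we have to subtract the probability of an edge longer than $R$ in $\Lambda_Q$. By \eqref{eq:long}, this is at most $r^{-\eta}/2$ if $\eta$ is small.

If $A$ is not near and $\alpha\le2$, let $Y$ be the number of vertices in $B(x_Q,r)$ that are connected to $z$ without using $A$. Lemma \ref{lem:two} and the Mecke formula give $\E Y\ge cr^{d-\eta}$, and clearly $\E[Y^2]\le Cr^{2d}$. By the Paley-Zygmund inequality, with probability at least $cr^{-2\eta}$,
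\[
Y\ge cr^{d-\eta}\ge K^2\ge K^\alpha .
\]
Each of these vertices is within distance $2|a-x_Q|$ of every $a\in A$. Hence one of them is adjacent to $A$ with conditional probability at least $c\pi(A)$. This proves \eqref{eq:gain} and thus \eqref{eq:remove}.

Choose $j_0$ so large that \eqref{eq:remove} holds for $j\ge j_0$ and $\sum_{j\ge j_0}K_j^{-c_1/6}\le\lambda_2-\lambda_1$. Then, for all $y$,
\[
\p_{\lambda_1,\infty}(o\lra y)=\lim_{j\to\infty}\tau_j(\lambda_1)\le\tau_{j_0}(\lambda_2)\le\p_{\lambda_2,K_{j_0}}(o\lra y).
\]
Integrating over the location of $y$ and using \eqref{eq:assume} gives $\kappa_{\lambda_2,K_{j_0}}(1,1)=\infty$, which contradicts \eqref{eq:bounded}. So \eqref{eq:assume} is false. By Lemma \ref{lem:cap}, for every $\lambda<\lambda_*$ there is a constant $C$ with
\begin{equation}\label{eq:kappa}
\kappa_{\lambda,\infty}(v,w)\le Cvw\quad\text{for all }v,w\ge1.
\end{equation}
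The Mecke formula now yields
\[
\E|\cC(\hat o)|_1=\E[W]+\lambda\iint w\,\kappa_{\lambda,\infty}(v,w)\,\mu(dv)\mu(dw)<\infty .
\]
In particular there is no infinite component for $\lambda<\lambda_*$, and hence $\lambda_*=\lambda_c$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:pp} and \ref{thm:tail}}

Fix $\lambda<\lambda_c$. Let $\cC_K$ be the component of $\hat o$ in $G_{\lambda,K}$ if the weight of $\hat o$ is at most $K$, and the empty set otherwise. Write $a_p(K)=\E[W^p;W\le K]$. Then $a_3(K)=o(K)$ because $\E[W^2]<\infty$. By Karamata's theorem, $a_p(K)\le C_pK^p\,\p(W>K)$ for $p>\beta$ and large $K$. We start with a tree-graph bound in the style of \cite{AN}.

\begin{lemma}\label{lem:mom}
For every integer $m\ge2$ and all large $K$ we have $\E[|\cC_K|_1^m]\le C_m\,a_{m+1}(K)$.
\end{lemma}
\begin{proof}
Expand $|\cC_K|_1^m$ as the sum of $w_{x_1}\cdots w_{x_m}$ over $x_1,\dots,x_m\in\cC_K$. The vertices $\hat o,x_1,\dots,x_m$ are contained in a subtree of the graph all of whose leaves are among them. Suppressing the other vertices of degree two leaves one of finitely many trees $T$, whose edges correspond to paths without common inner vertices.

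We apply the Mecke formula and (BK), and integrate out the locations leaf by leaf using \eqref{eq:kappa}. This bounds the contribution of $T$ by $C\prod_{v\in T}a_{e_v}(K)$, where $e_v=\deg_T(v)+|\{i\colon x_i=v\}|$. We have $\sum_v(e_v-2)=m-2$. Also $e_v\ge2$ for $v\ne\hat o$, and $e_{\hat o}\ge1$. Thus $\sum_v(e_v-2)_+\le m-1$. H\"older's inequality for the finite measure $w^2\mu(dw)$ gives $a_{2+i}(K)\le Ca_{m+1}(K)^{i/(m-1)}$ for $0\le i\le m-1$. Since $a_1(K)\le C$ and $a_{m+1}(K)\ge1/2$, the claim follows.
\end{proof}

The next lemma identifies the size of the component of a heavy vertex.

\begin{lemma}\label{lem:lln}
Let $w_n\ge K_n\to\infty$, and let $\Lambda_n\subseteq\R^d$ contain a ball $B_{\ell_n}$ with $\ell_n^d/w_n\to\infty$. Let $S_n$ be the size of the component of the added point $x_n=(0,w_n)$ in $G_\lambda(\Lambda_n\times[1,K_n])$. Then $S_n/w_n\to\xi$ in $L^2$.
\end{lemma}
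\begin{proof}
Let $D_n(y)$ be the component of an added point $y$ in $G_\lambda(\Lambda_n\times[1,K_n])$, formed without $x_n$. By the Mecke formula,
\begin{equation}\label{eq:mean}
\E S_n-1=\lambda\int_{\Lambda_n\times[1,K_n]}\E f_{D_n(y)}(x_n)\,\nu(dy)\le\lambda\,\E\cp_{w_n}(\cC(\hat o)).
\end{equation}
For a finite set $D$, \eqref{eq:balls} shows that, as $w\to\infty$,
\[
\frac{\cp_w(D)}{w}\to v_d\,\E\max_{y\in D}w_yT_y=c_0|D|_\alpha^{1/\alpha}.
\]
Moreover, $\cp_w(D)/w\le c_0|D|_1$. Theorem \ref{thm:sharp} and dominated convergence give $\limsup\E S_n/w_n\le\xi$.

For the lower bound we substitute $y=(w_n^{1/d}z,v)$ in \eqref{eq:mean} and shift $y$ to the origin. For fixed $z$ and $v$, the shifted set $D_n(y)$ eventually coincides with the finite component $\cC((0,v))$ in $G_\lambda$. So the integrand converges to $\E[1-\exp(-|\cC((0,v))|_\alpha|z|^{-d\alpha})]$, and Fatou's lemma gives $\liminf\E S_n/w_n\ge\xi$.

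Finally, $(S_n-1)^2$ counts ordered pairs of Poisson points connected to $x_n$. Consider the graph without $x_n$. By (M), pairs from different components of this graph contribute at most $(\E S_n-1)^2$ in expectation. By Lemma \ref{lem:mom}, pairs from the same component contribute at most
\[
\lambda\,\E\big[|\cC_{K_n}|\cp_{w_n}(\cC_{K_n})\big]\le Cw_n\,\E[|\cC_{K_n}|_1^2]\le Cw_n\,a_3(K_n)=o(w_n^2).
\]
Hence the variance of $S_n/w_n$ tends to zero.
\end{proof}

In the two remaining proofs we call a vertex \emph{heavy} if its weight exceeds a threshold $K$ and \emph{light} otherwise. We fix an integer $m>\beta$.

\begin{proof}[Proof of Theorem \ref{thm:pp}]
Write $q=q(\lambda n)=n^{1/\beta+o(1)}$, and let $\Theta_n=\sum_x\delta_{w_x/q}$, summed over the vertices of $G_{\lambda,[n]}$. This is a Poisson process with $\E\,\Theta_n((a,\infty])=\lambda n\,\p(W>aq)\to a^{-\beta}$, so it converges to $\Pi_\beta$. It therefore suffices to show for each $a>0$ that
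\begin{equation}\label{eq:compare}
\p\big(\Xi_n((a,\infty])\ne\Theta_n((a,\infty])\big)\to0 .
\end{equation}
Let $0<\delta<a$ and $K=\delta q$. By \eqref{eq:kappa}, the expected number of pairs of heavy vertices in the same component of $G_{\lambda,[n]}$ is at most
\[
Cn\,\E[W;W>K]^2=O(q^2/n)\to0 .
\]
With probability tending to one, the component of each heavy vertex thus consists of that vertex and the light vertices connected to it through light vertices.

The number of heavy vertices and their weights divided by $q$ are tight. Their locations are uniform in the box, and $q=o(n)$. Conditioning on the heavy vertices and applying Lemma \ref{lem:lln}, we see that simultaneously for all of them the component size divided by $\xi q$ differs from $w_x/q$ by a term tending to zero in probability. Since $\Pi_\beta$ almost surely has no point at $a$, with probability tending to one exactly $\Theta_n((a,\infty])$ of these components are larger than $a\xi q$.

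By the Mecke formula and Lemma \ref{lem:mom}, the expected number of components without a heavy vertex that are larger than $a\xi q$ is at most
\[
\frac{\lambda n\,\E[|\cC_K|^m]}{(a\xi q)^{m+1}}\le Cn\,\delta^{m+1}\p(W>\delta q).
\]
The upper limit of the right-hand side as $n\to\infty$ is at most $C\delta^{m+1-\beta}$, with $C$ independent of $\delta$. Letting $\delta\to0$ proves \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $0<\delta<1/(2\xi)$, $K=\delta k$ and $h=\E[W;W>K]$. For fixed $\delta$, the quantity $h$ has the order of $k\,\p(W>k)$, and $kh\to0$. For a heavy vertex $x$, let $D_x$ consist of $x$ and the light vertices connected to it through light vertices. Let $Z$ be the number of heavy vertices $x$, possibly equal to $\hat o$, with $\hat o\in D_x$ and $|D_x|>k$. By the Mecke formula and translation invariance,
\[
\E Z=\int_{(K,\infty)}\E\big[|D_{(0,w)}|;\,|D_{(0,w)}|>k\big]\,\mu(dw).
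\]
Lemma \ref{lem:lln} shows that $|D_{(0,w)}|/w\to\xi$ in $L^2$ as $k\to\infty$, uniformly in $w>K$. Regular variation then gives
\[
\E Z\sim\E[\xi W;\xi W>k]\sim\frac{\beta}{\beta-1}\,\xi^\beta\,k\,\p(W>k).
\]
If $Z\ge2$, then $\hat o$ is light. Given $\cC_K$, the number of its heavy neighbours is Poisson with mean at most $Ch|\cC_K|_1$. By Lemma \ref{lem:mom}, $\E[Z(Z-1)]\le Ch^2a_3(K)=o(h)$. Hence $\p(Z\ge1)=\E Z-o(h)$. As $Z\ge1$ implies $|\cC(\hat o)|>k$, this is the required lower bound.

If $|\cC(\hat o)|>k$ and $Z=0$, there are two possibilities. The first is $|\cC_K|>k$. By Lemma \ref{lem:mom}, for large $k$ it has probability at most
\[
Ck^{-m}a_{m+1}(K)\le C\delta^{m+1-\beta}\,k\,\p(W>k),
\]
with $C$ independent of $\delta$. The second is that $\hat o\in D_x$ for some heavy vertex $x$ such that $|D_x|\le k$ and $D_x$ is adjacent to another heavy vertex. By the Mecke formula and \eqref{eq:kappa}, this has probability at most
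\[
k\int_{(K,\infty)}Cwh\,\mu(dw)=Ckh^2=o(h).
\]
Letting first $k\to\infty$ and then $\delta\to0$ completes the proof.
\end{proof}

\end{document}
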